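# Approximation schemes for planar biconnectivity and triconnectivity augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a planar graph, we want to add as few edges as possible so that it becomes k-connected and stays planar. In 1991 Kant and Bodlaender gave a 2-approximation for k = 2, and a 5/4-approximation for k = 3 on 2-connected inputs. Both problems are NP-hard. We give deterministic polynomial-time approximation schemes for k = 2 and k = 3 on all planar inputs.

## 1. Introduction

Let G = (V,E) be a simple planar graph with n > k vertices. Let OPT be the least size of an edge set F such that G+F is planar and k-vertex-connected.

**Previous results.** Without the planarity requirement, the problem is polynomial for every fixed k [ET, JJ]. With it, the best results known to us are as follows.

- For k = 2, Kant and Bodlaender [KB] proved NP-hardness and gave a 2-approximation. Their claimed ratio 3/2 was refuted in [FM], and the ratio 5/3 claimed in [FM] was refuted in [GMZ1]. The 2026 paper [DKM] records 2 as the best known ratio.
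- For k = 3, the best ratio is 5/4, for 2-connected inputs [KB]. Akitaya et al. [A+] proved this case NP-hard, both when the drawing may change and when it is fixed.
- Exact algorithms exist for special cases with a fixed drawing: connected graphs for k = 2 [GMZ2], and trees [A+] and 2-connected outerplane graphs [DKM] for k = 3.

The approximation schemes of [NTZ] concern a different model, in which the graph together with *all* candidate edges is planar.

**Theorem 1.** For k ∈ {2,3} and every fixed ε > 0, there is a deterministic polynomial-time algorithm that, given any planar graph G with n > k vertices, finds F such that G+F is planar and k-connected and |F| ≤ (1+ε)·OPT.

The input need not be connected, and OPT is taken over all drawings of G.

**Theorem 2.** There is also such a scheme for making a 2-connected plane graph 3-connected while keeping its drawing.

These problems are NP-hard and OPT ≤ 3n, so they have no fully polynomial scheme unless P = NP. We do not settle k = 4, 5 or the straight-line setting.

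**Method.** We encode all drawings of G in a constraint system and bound its treewidth by Baker's shifting technique [Bak]. Two difficulties remain.

For k = 2, a cut vertex may have to distribute pieces of Θ(log n) different size classes among its faces. Counting each class exactly takes quasipolynomial time, and rounding the counts at every step accumulates error. Section 2 gives a general dynamic programming lemma that avoids both problems.

For k = 3, a face may receive many new edges, which interact with those in other faces. Section 5 shows that they can be replaced by one auxiliary vertex, and recovered, at constant additive cost.

Drawings are on the sphere, ‖·‖ is the ℓ₁ norm, and x⁺ = max(x,0). We allow new edges to be parallel to other edges and discard duplicates at the end.

## 2. Dynamic programming with pools

A *system* of size N and dimension r has at most N variables, rules and pools. Each variable has at most N values. Each rule or pool involves a set of variables. Each of these contributes to it a vector in {0,…,N}^r that depends on the variable's value.

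- A **rule** has a cost in ℚ≥0 ∪ {∞}. The cost is a polynomial-time computable function of the coordinatewise sum and maximum of the contributions. In particular, any condition on at most r variables is a rule.
- In a **pool**, each contribution is a *supply* or a *demand*. The *mass* of the pool is the total norm of its contributions. Its *error* is the minimum cost of a partial matching between supplies and demands, where a matched pair a,b costs ‖a−b‖ and an unmatched vector costs its norm.

For an assignment σ, write cost(σ), mass(σ) and err(σ) for the totals. The *width* of the system is the treewidth of the graph joining each rule and pool to its variables.

**Lemma 3.** Fix r, w and ε > 0. Given a system of dimension r and width at most w, one can find in deterministic polynomial time an assignment σ such that

cost(σ) + err(σ) ≤ cost(σ\*) + ε·mass(σ\*)

for every assignment σ\* with err(σ\*) = 0.

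Randomly rounded counters were used in treewidth algorithms by Lampis [Lam]. Here we need Θ(log n) counters at once, so we can afford only O(1) bits per counter.

**Proof.** Assume ε ≤ 1. Put M = ⌈6/ε⌉ and δ = 1/M.

*Histograms.* Round the coordinates of a contribution a down to multiples of the largest power of 2 not exceeding max(1, δ‖a‖/r). The result ā satisfies ‖a−ā‖ ≤ δ‖a‖ and takes only D = O(log N) values.

Represent a by the vector α ∈ ℤ^D whose only nonzero entry is in coordinate ā. This entry is ‖ā‖ for a supply and −‖ā‖ for a demand. Matching contributions with equal roundings shows that a pool of mass W has

error ≤ δW + ‖Σα‖.  (1)

If its error is zero, then Σα = 0.

*The tree.* Compute a tree decomposition [Bod]. Make it rooted and binary, with an empty root bag, and give each incidence its own leaf. The *state* of a node records:

- the values of the variables in its bag;
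- the partial sums and maxima of the rules in its bag;
- for each pool in its bag, the partial mass and a guess of the total mass W, which is checked at the pool's top node.

There are polynomially many states. As usual, assignments correspond to locally consistent choices of states, and cost(σ) + 3δ·mass(σ) is a sum of local costs. We ignore pools with W = 0.

*Promises and buffers.* For each pool put u = δ²W/D. A *sample* of α is the unbiased random rounding of α/u to an adjacent integer vector. Its variance is at most ‖α‖/u.

A *promise* is a vector z ∈ ℤ^D with ‖z‖ ≤ D/δ³, or the symbol ⊥. Promises add as vectors, except that the sum is ⊥ if it is out of range or a summand is ⊥.

A *buffer* is a vector b ∈ {−M,…,M}^D. Its *potential* is Φ(b) = u‖b‖₂²/(2M). There are 2^{O(D)} = N^{O(1)} promises and buffers.

*A randomized procedure.* A call at a node receives a state, and a promise and a buffer for each pool in the bag. It makes payments and returns updated buffers. Every call pays its local cost, and an impossible call pays ∞.

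At a leaf, promises must differ from ⊥. For each pool, the call draws a sample y of the leaf's contribution, with y = 0 if there is none. It replaces b by b+y−z, clipped coordinatewise to [−M,M]. It pays u times the norm of the part clipped off.

At an internal node, the call first chooses consistent states and promises for both children.

- For each pool in its own bag, the children's promises must add up to its own promise. A child whose bag lacks the pool counts as 0.
- If a child is the top node of a pool, the promise z for that pool is chosen freely, at a *penalty* of u‖z‖, or W if z = ⊥. That pool's buffer starts at 0 and is discarded on return.

The call then runs the left child and the right child, in this order, passing the buffers along.

The choice is made to minimize the expected total payment, including recursive calls, plus the expected potential of the returned buffers. Working upwards, we tabulate for every input the best choice, the expected payment and the distribution of the returned buffers. This takes polynomial time, and all probabilities have polynomial bit length.

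*The expected payment is small.* Fix σ\* with zero error. Draw an independent *reference sample* of each of its contributions. Use these as the promises at the leaves, and add them up the tree.

Consider the call at a node t with the state of σ\*, the reference promises and any fixed input buffers. We claim that its expected payment plus its expected increase in potential is at most the sum of:

- the local costs of σ\* in the subtree;
- δΣ‖α‖, taken over the contributions in the subtree;
- the expected reference penalties of the pools whose top node is strictly below t.

The expectation is over both the reference samples and the procedure's own samples.

At a leaf, ξ = y−z is the difference of two independent samples. It is zero or a signed unit vector, has mean zero, and satisfies E‖ξ‖₂² ≤ 2‖α‖/u. Since 1 + M²/(2M) ≤ (M+1)²/(2M), the clipping payment plus the new potential is at most Φ(b+ξ). Moreover EΦ(b+ξ) ≤ Φ(b) + δ‖α‖. This proves the claim at leaves.

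At an internal node, for each outcome of the reference samples, the call does at least as well as choosing the children's states from σ\* and their reference promises. Under that choice, the buffers entering the right child are independent of the reference samples in the right subtree. So the induction hypothesis applies to both children. Discarded potentials are nonnegative, and the claim follows.

For one pool, the total norm of the reference samples has mean at most W/u = D/δ². By Markov's inequality, its top promise is ⊥ with probability at most δ. The sum of the samples has mean zero and total variance at most W/u. By Cauchy–Schwarz, u times its expected norm is at most u√(DW/u) = δW. The expected penalty is therefore at most 2δW. With the best root state,

E[payment] ≤ cost(σ\*) + 6δ·mass(σ\*).  (2)

*The payment covers the error.* Consider a run with finite payment that produces σ. For a pool, let x = Σ(α/u − y).

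If the top promise z is not ⊥, then Σy equals z plus the final buffer plus the clipped parts. The final buffer has u‖b‖ ≤ uMD = δW. Also

u‖x‖ ≤ δu‖x‖₂²/2 + δW/2.

If z = ⊥, the penalty W already bounds ‖Σα‖. In either case, (1) gives

cost(σ) + err(σ) ≤ Y := payment + Σ_pools (δu‖x‖₂² − δW)/2.

The value W is fixed before any sample for its pool is drawn, and x is a sum of martingale differences. Hence E[u‖x‖₂²] ≤ E[W], and E[Y] ≤ E[payment].

*Derandomization.* At each sample, choose the outcome that minimizes the conditional expectation of Y.

This expectation consists of known terms plus expected future payments, variances and masses. These are additive over calls and can be tabulated as above. The pending calls already have fixed states and promises. We evaluate them by propagating the buffer distribution towards the root, and only the buffers of one bag are random at any time.

This takes polynomial time and gives a run with Y ≤ E[Y]. Now apply (2). ∎

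## 3. Describing all drawings

### Assemblies

A *block* is a maximal 2-connected subgraph, a bridge or an isolated vertex. Root the block tree of each component at a block, and choose a root component. The non-root blocks and the non-root components are called *items*. The *anchor* of a block item is its parent cut vertex. The anchor of a component item is a special symbol ∗.

Suppose each block is drawn separately. A *cell* is a face of a block. A *corner* is a pair (v,φ), where φ is a cell and v is either a vertex on φ or ∗.

An *assembly* consists of a drawing of each block and two choices for each item X with anchor v:

- An *outer cell* o(X) of X, containing v if v ≠ ∗. Different items have different outer cells. All remaining cells are *inner*.
- A *host* corner (v,φ). For any item Y, the corners (∗,o(Y)) and (anchor of Y, o(Y)) are not permitted as hosts.

Among items with the same anchor, the relation "is hosted in a cell of" must be acyclic. The *depth* of X is 1 + depth(Y) if X is hosted in an item Y with the same anchor, and is 1 otherwise.

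An inner cell *generates* a graph. Start with its boundary, add the boundaries of the outer cells of the items hosted in it, and repeat for those cells. The blocks of this graph are cycles, bridges and isolated vertices.

**Lemma 4.** Every drawing of G has an assembly whose generated graphs are the face boundaries. Conversely, take an assembly and, for each generated graph, any drawing in which its cycles bound empty disks. Up to reflection, these are the faces of a drawing of G.

**Proof.** In a drawing of a connected graph, the blocks and faces form a tree whose edges are the cells: a cell joins its block to the face running along its boundary. Root this tree at the root block, and let o(X) be the parent edge of X.

Root the boundary of each face at the face's parent cell. The vertex at which o(X) hangs in this boundary is joined to the root block without using edges of X, so it is the anchor of X. The host of X is the corner from which o(X) hangs. The components and faces of G likewise form a tree, which gives the outer cells and hosts of the components.

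Conversely, draw each item inside its host, hosts first, with o(X) facing outwards. The order of the items at a corner and the reflection of each item are free. These choices give all the stated drawings of the generated graphs. ∎

### Skeletons

We use the SPQR tree of each 2-connected block [DT]. It decomposes the block along virtual edges into *skeletons*: cycles (S), bundles of parallel edges (P) and 3-connected graphs (R). The skeletons containing a given vertex form a subtree.

Root the tree at a real edge, incident with the anchor if there is one. Each skeleton then has a *parent edge*, whose ends are its *poles*. We call its other edges *positions*, and the corresponding real edges and skeletons its *children*.

Fix a drawing of each skeleton. The two faces at the parent edge of a non-root skeleton are *open*. All other skeleton faces are *closed*. The drawings of the block arise exactly from the following independent choices:

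- in each P-skeleton, any bijection between children and positions;
- for each child skeleton, which open face is merged with which side of its position.

Thus cells correspond to closed faces. Corners at vertices correspond to the vertex–face incidences of the skeletons, except those between a pole and an open face. This gives cells and corners names that do not depend on the drawing. We regard a bridge or an isolated vertex as a skeleton with one closed face and no positions.

The anchor of a block is a pole wherever it occurs in that block. Hence each vertex is a non-pole in at most one R-skeleton of G.

### Shifting

Fix an integer q ≥ 2 and an *offset* i ∈ {0,…,q−1}. In an R-skeleton, the *level* of a vertex or face is its distance from a fixed pole in the vertex–face incidence graph. For all j ≥ 0 with j ≡ i (mod q), call the faces of level 2j+5 and the vertices of level 2j+6 *frozen*.

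Faces at poles have level at most 3, so frozen faces are closed. Each vertex and each cell is frozen for at most one offset.

**Lemma 5.** If X is a block item, then o(X) is not frozen, and no vertex on it other than the anchor is frozen.

**Proof.** Let v₀ be the anchor. Its corner in o(X) lies in a closed face of a skeleton ν with pole v₀. So o(X) is not frozen.

Let v lie on o(X) and be a non-pole of an R-skeleton μ. There are three cases.

- If μ is below ν, then v is on an open face of μ.
- If μ = ν, then v shares a face with v₀.
- If μ is above ν, then v and v₀ are the ends of the position leading to ν.

In each case v shares a face of μ with a pole, so its level is at most 4. ∎

For each cut vertex v, fix a *default corner* at v in its parent block. If v is frozen, take this corner in the skeleton that froze it. Fix a default corner for ∗ in the root block of the root component.

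An assembly is *tame* if all depths are at most q and all items with a frozen anchor are hosted at its default corner. To *tame* an assembly, move an item to its default corner if its anchor is frozen, or if its depth exceeds 1 and is congruent to i modulo q. Each item is moved for at most two offsets.

### The layout graph

The nodes of the *layout graph* Γ are ∗, the items, skeletons, real edges, positions, corners, vertices and unfrozen skeleton faces. Its edges are as follows.

- The node ∗ is adjacent to everything.
- An item is adjacent to its anchor and to all non-vertex nodes belonging to it.
- A skeleton is adjacent to its positions, corners, faces and children.
- A corner is adjacent to its face if that is unfrozen, and to its vertex if that is unfrozen. A default corner is always adjacent to its vertex.
- A position is adjacent to its original child and to its unfrozen ends and faces. It is adjacent to the corners next to it, except those whose vertex and face are both frozen. In S- and P-skeletons, consecutive positions are adjacent.

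**Lemma 6.** Γ has treewidth O(q).

**Proof.** For a skeleton μ, let Γ_μ be the subgraph on its faces, positions, corners and vertices, omitting frozen poles. Frozen vertices and ∗-corners have degree at most 1 in Γ_μ, so we may ignore them when bounding its treewidth.

For an S- or P-skeleton, deleting the two faces or the two poles leaves a graph of bounded bandwidth.

For an R-skeleton, first restore the poles and all corners at them, which only enlarges Γ_μ. It is a subgraph of the planar graph Γ′ obtained when nothing is frozen. The frozen pairs of levels divide the other levels into bands of O(q) levels.

The ends and faces of a position lie in three consecutive levels, so the unfrozen ones lie in one band. An adjacent corner and position share an unfrozen vertex or face. Hence each component of Γ_μ meets at most one band.

In Γ′, contract all vertices and faces of smaller level than that band, with the corners between them, to one node. The component together with this node is planar and has radius O(q). It therefore has treewidth O(q) [RS].

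Take such a decomposition for each μ. To every bag containing a position, add the position's unfrozen ends. To all its bags add μ, its unfrozen poles, its parent skeleton, its position in that parent, its block, that block's anchor, its component and ∗. Give each real edge one similar bag.

Attach each child to a bag containing its position, each block item to a bag of its parent block containing its anchor, and the components to one another. The result is a tree decomposition of Γ. ∎

A system *follows the layout* if its variables, rules and pools can be placed on nodes of Γ, boundedly many per node, so that every incidence joins equal or adjacent nodes. For fixed q, such a system has bounded width.

## 4. Biconnectivity

### The cost of a face

A loopless plane graph with at least three vertices is 2-connected if and only if every face is bounded by a cycle. So, for a fixed drawing, we must make each face boundary 2-connected by edges inside that face, independently of the other faces.

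Suppose a face boundary has h+1 components. Let d be the largest number of its blocks at a cut vertex, or 0 if it has no cut vertex. Let L be its number of leaf blocks, where a component consisting of a single block counts twice.

The next formula is the bound of [ET]. The connected plane case was solved in [GMZ2]. We include a proof.

**Lemma 7.** Unless the boundary is a single block, the least number of edges needed is max(h+d−1, ⌈L/2⌉). They can be found in polynomial time.

**Proof.** Each leaf block needs a new edge end at a non-cut vertex, and each single-block component needs two new ends. Deleting a cut vertex that lies in d blocks leaves h+d components. This gives the lower bound.

For the upper bound, first chain the components together with h edges. Use non-cut vertices of distinct leaf blocks, and in a single-block component use distinct vertices if possible. The result has L−2h leaves, and d becomes max(d,2). So it suffices to treat h = 0.

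Let β = max(d−1, ⌈L/2⌉). Join non-cut vertices of two leaf blocks that are consecutive along the face. This cuts off a face bounded by a cycle. In the remaining face, the blocks on the path between the two leaves merge into one. We choose the leaves so that β decreases. Call a node of the block tree *branching* if its degree is at least 3.

If there is no branching node, one edge finishes the face. If there is exactly one, any consecutive pair works. For a cut vertex, d = L decreases by one. For a block, L becomes max(L−2,2) and d stays 2.

Otherwise call a cut vertex *critical* if its degree is β+1. We have 2β ≥ L = 2 + Σ(deg−2), summed over the branching nodes. So if there are two critical vertices, they are the only branching nodes.

Choose a branching node x, critical if possible, and a nearest other branching node y. Take consecutive leaves with exactly one in the branch of x containing y. Their path contains x and y. Hence L decreases by two and every critical degree decreases by one. ∎

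### Loads

We evaluate this formula directly on an assembly. For vectors, let ⊕ take the maximum in the second coordinate and the sum in all others. Define the following recursively.

- The *total* of a corner hosting j items is the ⊕ of their values. It has the form (ℓ,d,3j).
- The *load* of this corner is (ℓ,d,0,j) if it is a ∗-corner. At a vertex, it is (ℓ, max(d,j+1), 1, 0) if j ≥ 1, and (ℓ,d,0,0) if j = 0.
- The load of a cell is the ⊕ of the loads of its corners.
- If o(X) has load (ℓ,d,c,h), the *value* of X is (max(ℓ,1), d, 3) for a block, and (ℓ+(2−c)⁺, d, 3) for a component.

Thus ℓ counts leaves, c counts occupied vertex corners, and h counts hosted components. By Lemma 7, an inner cell with load λ = (ℓ,d,c,h) needs exactly

g(λ) = min{ ‖λ‖, max(h+d−1, ⌈(ℓ+(2−c)⁺)/2⌉) }

edges. On actual loads, the term ‖λ‖ matters only for λ = 0.

Let cost(A) be the sum of g over the inner cells of an assembly A. By Lemma 4, OPT is the minimum of cost(A).

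**Lemma 8.** During this evaluation, suppose we overwrite some intermediate results, changing them by a total of η in norm. We may also overwrite additional zero inputs to corners. Then the loads of the inner cells change by at most η in total, and so does the cost.

**Proof.** Every operation, including g, is 1-Lipschitz in the ℓ₁ norm. This is the reason for the factor 3 in the third coordinate. Each intermediate result is used only once. ∎

Let Λ(A) be the sum of ℓ over all cells that are not outer cells of block items. Inner cells have ℓ ≤ 2g, and components are hosted in inner cells. Therefore

Λ(A) ≤ 4·cost(A).  (3)

Actual loads and values satisfy d ≤ ℓ+1, and loads satisfy c+h ≤ ℓ. So a load has norm at most 4ℓ, and a value has norm at most 6ℓ.

### The system

For each offset we build a system. All coordinates of loads and values lie in [0,3n].

**Variables.**

- An item records its outer cell, a claimed load of that cell (and hence a claimed value), a depth in {1,…,q}, and whether it is *direct*. Only blocks of depth 1 may be direct. Items with a frozen anchor must be direct.
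- A corner records a claimed load and has n *slots*. Each slot is a separate variable holding zero or a value.
- A corner of a cut vertex in its parent block also records a *direct total*. For a frozen vertex, only the default corner does.
- Each position and each child records two claimed loads, one per side. In a P-skeleton it also has a *tag* in {0,…,4}.

Corners and positions keep copies of the variables of their block and component. A corner therefore knows whether it is a permitted host, and the depth j that an item hosted there would have. Its slots keep a copy of j.

The *sum* of a skeleton face is the ⊕ of the claimed loads of its corners and position sides.

**Constraints.** These are rules of cost 0 or ∞.

1. Outer cells are distinct. Slots are zero unless the corner is permitted, j ≤ q, and its vertex is ∗ or an unfrozen cut vertex.
2. A corner's claimed load is computed from the ⊕ of its slots and its direct total. An item's claimed load is the sum of its outer cell.
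3. A child skeleton's two loads are the sums of its open faces, in either order. A real edge has zero loads.
4. At each cut vertex, at most one direct total is nonzero. The ⊕ of the direct totals equals the ⊕ of the values of the direct items.
5. In S- and R-skeletons, each position has the loads of its child. In a P-skeleton, each nonzero tag is either unused, or used by exactly one child and one position, and these have equal loads.

**Pools.** For each unfrozen anchor v and depth j, there is a pool. The non-direct items with this anchor and depth supply their values, and the slots at v with depth j demand theirs.

Each P-skeleton also has a pool. Its children with tag 0 supply their pairs of loads, and its positions with tag 0 demand theirs.

**Costs.** An unfrozen inner cell costs g of its sum. In a frozen inner cell, each corner and position side separately costs the norm of its load. These norms add up to at least g of the sum.

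Place the rule for an outer cell at its item, the rules and pools of an anchor at that anchor, and those of a P-skeleton at that skeleton. Apart from the slots, the system then follows the layout. Each usable slot interacts only with its corner and the adjacent anchor, so the width remains bounded.

### From assignments to assemblies

Let σ have finite cost. Take an optimal matching in each pool.

In a P-skeleton, extend the matching arbitrarily to a bijection between the children and positions with tag 0. By the triangle inequality, this does not increase its cost. Together with the nonzero tags, this determines the drawings of the blocks.

Host direct items at the corner with the nonzero direct total, matched items at the corners of their slots, and unmatched items at their default corners. Claimed depths decrease along hosts, so this is an assembly A.

Evaluate A with the following overwrites:

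- replace the loads of each child with tag 0 by those of its position;
- replace the value of each matched item by that of its slot;
- replace the value of each unmatched item by zero;
- insert the values of the unmatched slots.

This reproduces all the claims of σ, and the total change is at most err(σ). By Lemma 8,

cost(A) ≤ cost(σ) + err(σ).  (4)

### A good assignment exists

Let A\* be an optimal assembly. Every item moved by taming is hosted in a cell counted by Λ(A\*). For depth greater than 1, this follows from the definition of permitted hosts. For depth 1 with a frozen anchor, it follows from Lemma 5.

By (3) and averaging, there is an offset for which the moved items and the frozen inner cells have total ℓ at most O(OPT/q).

Let A′ be the tamed assembly. Evaluate it with each moved item overwritten by zero and its old value inserted at its old host. This reproduces the loads of A\*. By Lemma 8, the inner loads of A′ and A\* differ by O(OPT/q) in total. Hence cost(A′) ≤ (1+O(1/q))·OPT, and the frozen inner cells of A′ still have total ℓ at most O(OPT/q).

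Describe A′ truthfully by an assignment σ\*, with two choices.

- Declare an item direct if its anchor is frozen or it is hosted in the outer cell of its parent block.
- In each P-skeleton, give distinct nonzero tags to the at most four positions bordering an open face or the block's outer cell, and give their children the same tags.

Then err(σ\*) = 0 and cost(σ\*) ≤ (1+O(1/q))·OPT.

Every pooled item is hosted in a cell counted by Λ(A′). Every side of a pooled position lies on a closed face counted by Λ(A′). Counting both supplies and demands,

mass(σ\*) ≤ 12Λ(A′) + 8Λ(A′) = O(OPT).

Apply Lemma 3 with accuracy 1/q for every offset, and keep the best resulting assembly. By (4), its cost is at most (1+O(1/q))·OPT. Lemmas 4 and 7 produce the edges. This proves Theorem 1 for k = 2.

## 5. Triconnectivity: hubs

From now on n ≥ 4. A *filling* of a drawing of G puts one of two things into each face, without crossings:

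- a set of *chords*, which are new edges between vertices of V; or
- a *hub*, which is a new vertex joined to the boundary by *spokes*, possibly parallel.

The *elements* are the vertices of V, the chords and the spokes. Hubs are not elements. The filled graph is *robust* if it remains connected after deleting any set of at most two elements. A 3-connected augmentation is a robust filling.

To *convert* a face, replace each of its chords by two spokes to a new hub, and add three more spokes to distinct vertices. This preserves robustness. Deleting a spoke does no more harm than deleting its chord, and the hub always keeps a neighbor.

We now show that hubs can be removed cheaply. We use the classical idea of splitting off edges at an auxiliary vertex; see [JJ], and [NE] for planar edge-connectivity. To *split* two consecutive edges sa, sb at s means to replace them by the edge ab.

**Lemma 9.** Let H be a 3-connected plane graph with at least five vertices, and let s be a vertex. In polynomial time, H−s can be made 3-connected by adding, without crossings, a matching on the neighbors of s and O(1) further edges.

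**Proof.** Delete edges at s and split consecutive edges at s as long as 3-connectivity is preserved. Let v₁,…,v_m be the remaining neighbors in cyclic order, and let G′ be the current graph minus s.

The graph G′ is 2-connected, so s lies in a face f bounded by a cycle Z. For any 2-cut {x,y} of G′, each component contains a neighbor of s. So there are exactly two components, and they meet Z in the two open arcs between x and y.

*Case m ≤ 20.* Add a cycle through v₁,…,v_m inside f. Every remaining 2-cut has both vertices on this cycle, so there are O(1) of them.

Each such cut {x,y} can be repaired by one edge. Around x, some two consecutive edges lead to different components, and we join their other ends.

*Case m > 20.* Call an open arc of Z *good* for a face f′ ≠ f of G′ if both its ends lie on f′. The arcs of a 2-cut are good for some face. If two good arcs have alternating ends, planarity forces their faces to be equal.

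Deleting sv_i creates a 2-cut, which avoids s because G′ is 2-connected. This gives a good arc J_i that contains v_i and no other neighbor of s.

Splitting sv_i and sv_{i+1} also creates a 2-cut. This gives a good arc with no other neighbors of s that either contains both v_i and v_{i+1}, or contains one of them and ends at the other. In the second case it crosses J_i or J_{i+1}, and the union of the two crossing arcs is good.

Hence there is a good arc I_i containing exactly the neighbors v_i and v_{i+1}. The arcs I_i and I_{i+1} cross, so all of them are good for the same face f′. In particular, f′ has a vertex in every half-open arc [v_i,v_{i+1}).

Choose two disjoint closed arcs of Z, called *caps*, each spanning four or five consecutive neighbors. Choose them so that the two stretches between them contain equally many neighbors. Then:

- join the neighbors in each cap to a new vertex inside f;
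- match the neighbors in the two stretches by nested chords inside f;
- add three disjoint noncrossing edges between the caps inside f′.

We claim the result is 3-connected. A 2-cut of it would be a 2-cut {x,y} of G′ whose two arcs are not linked by the additions. Each arc contains a neighbor of s, so an arc that meets a cap contains a neighbor in that cap. Hence each cap misses one of the arcs.

If the caps miss different arcs, one of the three edges in f′ avoids x and y and links the arcs. If both caps miss the same arc, that arc lies in one stretch, and a matching chord links it to the other stretch. Both cases are contradictions.

Finally, remove the two new vertices by the construction for m ≤ 20. ∎

**Lemma 10.** There is an absolute constant γ such that a robust filling can be turned, in polynomial time, into a 3-connected augmentation of the same drawing with at most

#chords + #spokes/2 + γ·#hubs

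new edges. We call this quantity the *weight* of the filling.

**Proof.** Let H be the filled graph. In this proof we treat all chords as ordinary edges, so only spokes and vertices of V are elements.

For a hub s, let C be the boundary of the face of H[V] containing it. Everything outside that face lies in disks bounded by cycles of C. So, for a vertex p, different components of C−p lie in different components of H−s−p. By robustness, each has at least two spokes to s. The same holds for the components of C itself.

*Claim.* Splitting consecutive spokes sa, sb preserves robustness in either of these cases:

(i) a and b lie in different components of C;

(ii) a and b lie in different components of C−p, and there are three p–s paths that avoid both spokes and share no element except p.

Let A and B be the components of H−s, respectively H−s−p, that contain a and b, each taken with its spokes to s. Delete a set U of at most two elements. It suffices to show that a and b, unless deleted, still reach s.

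If U misses B, then b reaches s by another spoke, and a reaches b by the new edge. The case where U misses A is symmetric.

Otherwise U = {x,y} with x in A and y in B. In H there is a path from a to s that avoids x and the spoke sa. It stays in A until it reaches s or p, and one of the three paths from p survives. The same argument applies to b. This proves the claim.

Apply (i) until C is connected. Next suppose that the block tree of C has a branching node. Choose p and three disjoint branches as follows.

- If the node is a cut vertex p, take three components of C−p.
- If it is a cycle, take three cut vertices p = p₁, p₂, p₃ on it. For each p_j, take a component of C−p_j that misses the cycle.

Each branch has at least two spokes, and the branches give three p–s paths sharing no element except p. So we may delete all spokes between s and p.

Now choose consecutive spokes that end in different components of C−p. Each branch contains at most one of their ends, so (ii) applies. Repeat this for all hubs, until each C is a cycle or has a path as its block tree.

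In the path case, choose spokes sa, sb to non-cut vertices of the two end blocks. Replace s by adjacent vertices s₁, s₂. Join both to a and b, and give each the spokes on its own side of the path a–s–b. Now H[V] is connected, and for every x ∈ V, either of s₁, s₂ alone links the components of C−x.

The resulting graph is 3-connected in the ordinary sense:

- Deleting two vertices of V is covered by robustness.
- Deleting two hub vertices leaves H[V] connected.
- After deleting x ∈ V and one hub vertex, paths through that hub can be rerouted through C−x or through the other copy. Every remaining hub vertex has at least two neighbors in V, so it stays attached.

Remove the hub vertices one at a time by Lemma 9. Over the whole process, the sum of the degrees of the vertices in V grows by O(1) per original hub. This gives the bound. ∎

## 6. Triconnectivity: finding a light filling

### Local conditions

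For a face f, let H_f be its boundary together with its filling, with every boundary cycle completed to a clique.

Consider a cell bounded by a cycle Z, and the graph formed by the boundary and filling of its face. A *connector* of the cell is a chord with both ends on Z, or a component of this graph minus V(Z). Its *feet* are its ends or neighbors on Z.

**Lemma 11.** A filling is robust if and only if both of the following hold.

(L1) Every H_f is robust.

(L2) For every 2-connected block B and all x,y ∈ V(B), the graph B−{x,y} becomes connected when the surviving feet of each connector of each of its cells are joined.

**Proof.** A path that leaves a face through a boundary cycle returns through the same cycle. This gives the necessity of (L1).

A path that meets B only at its ends, and is not an edge of B, lies in one cell of B. Its excursions from the face of that cell can be rerouted along the other boundary cycles. So its ends are feet of one connector. This gives the necessity of (L2).

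Conversely, delete at most two elements. The surviving vertices of any 2-connected block remain connected: by (L2) if both elements are vertices of the block, and by 2-connectivity otherwise. So the added clique edges can be replaced by paths, and (L1) shows that the surviving part of each face lies in one component. The faces and blocks are connected to one another through cells, and every cycle has a surviving vertex. ∎

Call a boundary vertex *marked* if it is a cut vertex of the boundary, or an end of a chord or spoke in that face. For a face with a hub, (L1) is equivalent to:

(H) Every boundary cycle has at least three marked vertices, and every boundary vertex on no cycle has degree at least 3, counting spokes.

Necessity is immediate. If (H) holds, every branch of the boundary contains a spoke. A vertex then has three paths to the hub that share no other element. They run through three marked vertices of its clique, or along three of its own edges. So (L1) holds.

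Under (H), each cycle has exactly one connector, whose feet are its marked vertices. A vertex on no boundary cycle lies on no cycle of G and on only one face, so (H) simply requires 3−deg_G(v) spokes there.

**Lemma 12.** If a graph with at least two blocks and four vertices can be made robust by t chords, then it has O(t) blocks.

**Proof.** Call a node of the block forest *busy* if it is branching or contains a chord end. For a block, only ends at non-cut vertices count.

By robustness, all leaves, isolated blocks, 2-connected blocks and cut vertices between two bridges are busy. At most 2t nodes contain chord ends, and there are fewer branching nodes than leaves. The nodes that are not busy form paths with at most three nodes, all of degree 2 in the forest. ∎

In particular, G has O(OPT) items.

### Patterns, roles and views

Consider a face with at most q chords that satisfies (L1). Suppress the unmarked vertices on its cycles, but keep at least three vertices on each cycle. This does not affect (L1).

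The resulting drawing, with its inner cell and the outer cells of its components indicated, is a *pattern*. By Lemma 12, there are finitely many patterns for fixed q.

A *role* is either "hub" or a pair consisting of a pattern and one of its boundary blocks. A pattern role specifies:

- whether the cell is a cycle, a bridge or an isolated vertex;
- whether it is inner, outer for a component, or outer for a block, and in the last case which pattern vertex is the anchor;
- the cyclic sequence of its pattern vertices, and the feet of its connectors;
- the roles of the outer cells hosted at each pattern vertex and at ∗.

The *label* of a vertex corner is the pattern vertex placed there, or • if it is marked in a hub cell, or blank otherwise. The *word* of a sequence of corners is obtained by deleting blanks and shortening runs of • to length three.

Each side of a position or child with ends u < v has a *view*, consisting of:

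- the role of the cell on that side;
- the labels at u and v;
- the *inside word*, read strictly between u and v along the child;
- the *outside set* of nonblank labels on the rest of the cell.

There are finitely many views.

We use the following standard property of SPQR trees. If a 2-cut consists of the poles of a P-skeleton, its components correspond to the virtual edges of that skeleton. Every other 2-cut has two components. It consists of the ends of a virtual edge or of two nonadjacent vertices of an S-skeleton. Hence (L2) is equivalent to three conditions:

(a) For each child skeleton, some connector has a foot in an inside word and a foot in the corresponding outside set.

(b) For any two nonadjacent vertices of an S-skeleton, some connector links the two sides.

(c) In each P-skeleton, the virtual edges are connected to one another by connectors with feet strictly behind them.

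Condition (a) depends only on the child's views. Conditions (b) and (c) can be checked by a finite automaton that knows the skeleton's own views and reads its positions in order. Indeed, (b) is a first-order property of this sequence, and in (c) only cyclically consecutive edges can be linked.

### The system

This system has no pools. In each frozen face, fix three corners at distinct skeleton vertices, called its *pins*.

**Variables.**

- An item records its outer cell, that cell's role, and a depth at most q.
- A corner records its cell's role and the number of hosted items of each role. A vertex corner also records its label and its number of spokes, at most 3. As before, corners keep copies of the variables of their block and component.
- A position or child records two views and whether it is a real edge.

**Constraints.**

1. Outer cells are distinct and have the roles recorded by their items. Only permitted corners of depth at most q host items. At a frozen vertex, only the default corner does.
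2. A pattern role must agree with the kind of its cell and with the location of the anchor. Its corners have no spokes and host exactly the roles it prescribes.
3. A hub cell hosts only hub roles. A corner of it has label • exactly when it has a spoke, hosts an item, or is the anchor corner of an outer cell. A vertex v on no cycle has at least 3−deg_G(v) spokes at its topmost corner if that cell has the hub role.
4. For each vertex or ∗, each depth and each role, the number of items anchored there equals the number hosted there.
5. A child skeleton's views are those of its open faces, in either order. Real edges have empty inside words. In S- and R-skeletons, each position agrees with its child. In a P-skeleton, the multisets of records of the positions and of the children agree.
6. Along an unfrozen skeleton face, all roles agree, and the views agree with the labels and inside words along the face. For an open face, the skeleton's own view supplies the pole labels and the outside set. The word of a closed face must be the cyclic word of its pattern role, in either direction. For a cycle with the hub role, it must be •••.
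7. A frozen face has the hub role. It has one spoke at each pin and none at its other skeleton corners. Its positions have the labels of their adjacent corners and the outside set {•}. This set is correct, because some pin is not an end of the position.
8. Conditions (a), (b) and (c) hold.

**Costs.** Each spoke not at a pin costs 1/2. An unfrozen inner cell costs the number of chords of its pattern, or γ if it has the hub role.

A frozen cell costs γ+2 for each *use*. A use is a position side with a nonempty inside word, a corner that hosts items, or being the outer cell of a component.

Constraint 4 and the multiset comparison in constraint 5 are sums of vectors of bounded dimension. Constraint 6 can be checked by a finite automaton, because words concatenate in a finite monoid once overlong words are identified with an error symbol. We enforce it, and conditions (b) and (c), by storing automaton states at consecutive corners and positions.

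A corner whose vertex and face are both frozen has a label known in advance, so its positions need not read it. The system therefore follows the layout, and Lemma 3 solves it exactly.

### From assignments to fillings

Take an assignment of finite cost. Match items to hosts by constraint 4, and children to positions by constraint 5. This gives an assembly. The inside words are correct by induction up the SPQR trees, and the rest of each view is correct by induction downwards.

By induction from its inner cell, each generated graph either consists of hub cells and satisfies (H), or is a subdivision of the boundary of a pattern. Lemma 4 gives a drawing in which all these patterns and hubs can be inserted. By Lemma 11, the filling is robust.

An unused frozen cell is a whole face, and its hub has only the three spokes at its pins. Delete this hub. Two vertices never separate the vertices of an R-skeleton within their block, so (L2) is unaffected.

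For a used frozen cell, the charge γ+2 pays for the hub and the pins. Hence the weight of the filling is at most the cost of the assignment.

### A good assignment exists

Take a drawing of an optimal augmentation and convert every face with more than q chords. The weight is now at most (1+O(1/q))·OPT.

Assign each chord end and spoke to the corner at its vertex in the topmost cell of its face containing that vertex. Define the *activity* of a cell as its number of assigned ends and spokes, plus its number of hosted items, plus 1 if it is outer.

By Lemma 12, the total activity is O(OPT). So, for some offset, taming moves O(OPT/q) items, and the frozen cells have total activity O(OPT/q).

Convert every face that is not already a hub face and contains one of the following:

- the old or new host of a moved item;
- a frozen cell of positive activity.

Move the items, keeping each spoke at its corner. Add a spoke at each vacated vertex corner. The moves only regroup hub cells among hub faces, and no marked corner becomes unmarked. Hence (H) and (L2) still hold. These steps add O(OPT/q) to both the weight and the activity.

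A frozen cell that still has no hub is an empty face. Give it a hub. In every frozen cell, put one spoke at each pin and delete the spokes at its other skeleton corners.

The pins ensure (H). They also preserve (L2): after any two vertices are deleted, one pin survives and is connected within the block to all surviving vertices of its R-skeleton. Finally, reduce the number of spokes at each corner to at most three.

This filling is described by a feasible assignment. The number of uses of a frozen cell is at most its activity, not counting pins. So the cost is at most (1+O(1/q))·OPT.

Solve the system for every offset, and apply Lemma 10 to the lightest resulting filling. Taking q = O(1/ε) proves Theorem 1 for k = 3. ∎

**Proof of Theorem 2.** A 2-connected graph has no items. Draw the skeletons as in the given drawing, and require each child to keep its given position and sides. This system still follows the layout. Every construction in Sections 5 and 6 now preserves the drawing of G, so the same proof applies. ∎
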